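\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ii}{\mathrm i}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\title{Conditional propagation of chaos for particles with nearly stable jumps: a short proof by a change of clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ particles in mean field interaction, in which every jump of one particle shifts all the others by $u/N^{1/\alpha}$, with $u$ in the domain of attraction of an $\alpha$-stable law. L\"ocherbach, Loukianova and Marini proved that the empirical measure on the Skorokhod space converges to the conditional law of a McKean--Vlasov equation driven by a common stable process. We give a short proof of their theorem. When time is measured by the integrated mean jump rate, the common noise is additive in both systems. It can then be subtracted, and one Gr\"onwall estimate compares what remains. The proof needs no tightness argument and no identification of limit points. It is the same for all $\alpha$, and it allows main jumps when $\alpha>1$.
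\end{abstract}

\section{Introduction}

This paper concerns the large population limit of the system $X^N=(X^{N,i})_{1\le i\le N}$ defined by
\begin{multline}\label{eq:finite}
X^{N,i}_t=X^i_0+\int_0^t b(X^{N,i}_s,\mu^N_s)\,ds
+\int_{[0,t]\times\R_+\times\R}\psi(X^{N,i}_{s-},\mu^N_{s-})\ind_{\{z\le f(X^{N,i}_{s-})\}}\,\pi^i(ds,dz,du)\\
+\frac1{N^{1/\alpha}}\sum_{j\ne i}\int_{[0,t]\times\R_+\times\R}u\,\ind_{\{z\le f(X^{N,j}_{s-})\}}\,\pi^j(ds,dz,du).
\end{multline}
Here $\mu^N=\frac1N\sum_i\delta_{X^{N,i}}$ has time marginals $\mu^N_s$, the $\pi^i$ are independent Poisson measures of intensity $ds\,dz\,\nu(du)$, and $\nu$ is attracted to a strictly $\alpha$-stable law. The system obeys three rules.
\begin{enumerate}
\item Particle $i$ \emph{fires} at rate $f(X^{N,i})$ and is then displaced by $\psi$. This is a \emph{main jump}.
\item Each firing comes with a mark $u$ of law $\nu$ and shifts the remaining particles by $u/N^{1/\alpha}$. These are the \emph{collateral jumps} of \cite{ADF}.
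\item At all other times the particles move with velocity $b$.
\end{enumerate}

Systems of this kind describe networks of spiking neurons. If the collateral jumps are of order $1/N$, the particles become independent in the limit \cite{DGLP,FL}. If they are centered and of order $N^{-1/2}$, they add up to a Brownian motion shared by all particles, and independence holds only conditionally on it \cite{ELL}; see \cite{BL} for recent rates. The stable case was taken up in \cite{LL,LLMs}. Its limit is
\begin{multline}\label{eq:limit}
\bar X^i_t=X^i_0+\int_0^t b(\bar X^i_s,\bar\mu_s)\,ds
+\int_{[0,t]\times\R_+}\psi(\bar X^i_{s-},\bar\mu_{s-})\ind_{\{z\le f(\bar X^i_{s-})\}}\,\bar\pi^i(ds,dz)\\
+\int_0^t\bar\mu_{s-}(f)^{1/\alpha}\,dS^\alpha_s,\qquad \bar\mu=\cL(\bar X^i\mid S^\alpha),\qquad i\ge1,
\end{multline}
where $S^\alpha$ is strictly stable and the $\bar\pi^i$ are Poisson measures with Lebesgue intensity.

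In \cite{LLMs}, L\"ocherbach, Loukianova and Marini obtained convergence at fixed times, with rates, under a second order condition on the tails of $\nu$. In \cite[Theorem 3.1]{LLMw} they removed this condition and proved that $\mu^N$ converges in law to $\bar\mu$ on path space. That proof establishes tightness, passes to the limit in the semimartingale characteristics of a pair of particles, represents each limit point by Poisson measures, and identifies its directing measure through the estimates of \cite{LLMs}. The cases $\alpha<1$ and $\alpha>1$ are handled separately.

We prove the same theorem by a direct coupling. The last term of \eqref{eq:limit} equals $Z_{A_t}$, where $Z$ is stable and $A_t=\int_0^t\bar\mu_s(f)\,ds$. Since $A$ depends on the solution and $Z$ is irregular, this term is awkward to compare between two systems. The difficulty disappears if each system is run in its own clock, for the term then becomes $Z$ itself. There are three steps.
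\begin{itemize}
\item We rewrite \eqref{eq:limit} in the clock $A$.
\item We take a random walk close to $Z$ and use its $k$-th step as the mark of the $k$-th firing of a finite system, built in the corresponding clock. Firings then occur at the constant total rate $N$, so the sum of the collateral jumps converges to $Z$ whatever the particles do.
\item We subtract the common noises and apply Gr\"onwall's lemma in $L^1$.
\end{itemize}

The ingredients have known sources. The representation of the collateral jumps as a time-changed random walk comes from \cite[Propositions 4.1 and 5.2]{LLMw}. It is used there for tightness, and the authors note that it would give convergence when $b=\psi=0$. Our observation is that it suffices in general, once the whole system is time-changed. A stable process built from the marks, independent of the individual Poisson measures, already appears in \cite{LL,LLMs}. The time change of stable integrals is due to Rosi\'nski and Woyczy\'nski \cite{RW} and Kallenberg \cite{K92}, and time changes of Markov processes are classical \cite[Chapter 6]{EK}. The last step is the synchronous coupling of \cite{Sz}, in Graham's $L^1$ form for jumps \cite{Gr}. Treating an additive noise as a fixed path goes back to Tanaka \cite{Ta}; see also \cite{CDFM}. In recent work on fluctuations for related models on the torus, Autran \cite{Au} also conditions on the common signal and subtracts it, and he studies a clock coupling in a translation model. Our argument gives no rate.

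Section \ref{sec:notation} fixes notation. Section \ref{sec:model} states the theorem and reduces it to three propositions, which are proved in Sections \ref{sec:clock} and \ref{sec:gronwall}. The Appendix shows that \eqref{eq:limit} is well posed under our weaker hypotheses; it is not used in the convergence proof.

\section{Notation}\label{sec:notation}

We write $D=D(\R_+,\R)$ for the Skorokhod space with the $J_1$ topology, and fix a complete metric $d\le1$ for it. The associated Wasserstein distance $W_d$ metrizes weak convergence on $\cP(D)$. The set $\cP_1(\R)$ of laws with a finite first moment carries the usual distance $W_1$, and $m(f)=\int f\,dm$. Filtrations are augmented in the usual way. The constant $C$ depends only on $b$, $\psi$ and $f$.

We use three standard facts about a sequence $x_n\to x$ in $D$. The first follows from the definition of the topology, and the others are Theorems 4.1 and 3.1 of \cite{Wh}.
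\begin{itemize}
\item[(D1)] The $x_n$ are uniformly bounded on compact sets. If $s_n\to s$ and $x$ is continuous at $s$, then $x_n(s_n)\to x(s)$.
\item[(D2)] If $y_n\to y$ in $D$, and $x$ and $y$ have no common jump time, then $x_n+y_n\to x+y$ in $D$.
\item[(D3)] If $y_n\in D$ are nondecreasing, vanish at $0$, and converge locally uniformly to a continuous strictly increasing $y$, then $x_n\circ y_n\to x\circ y$ in $D$.
\end{itemize}
They apply to convergence in probability as well, by passing to almost surely convergent subsequences.

Finally, $0<\alpha\le2$, and $S^\alpha$ is a strictly $\alpha$-stable L\'evy process:
\[
\E e^{\ii\xi S^\alpha_t}=e^{-t\kappa(\xi)},\qquad \kappa(c\xi)=c^\alpha\kappa(\xi)\quad\text{for all }c>0.
\]

\section{Model, assumptions and main results}\label{sec:model}

\subsection{The finite system}

In \eqref{eq:finite}, the initial positions $X^i_0$ are i.i.d.\ with law $\nu_0$ and independent of the $\pi^i$. Under the assumptions below, the firing rate is bounded and the motion between firings solves a Lipschitz differential equation in $\R^N$. The solution is therefore constructed, uniquely, from one firing to the next.

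\subsection{Assumptions}

\begin{assumption}\label{a:b}
The functions $b,\psi:\R\times\cP_1(\R)\to\R$ are bounded, and Lipschitz for the distance $|x-x'|+W_1(m,m')$.
\end{assumption}

\begin{assumption}\label{a:f}
The function $f$ is Lipschitz, and $0<\underline f\le f\le\bar f<\infty$ for two constants $\underline f,\bar f$.
\end{assumption}

\begin{assumption}\label{a:nu}
If $U_1,U_2,\dots$ are i.i.d.\ with law $\nu$, then $n^{-1/\alpha}(U_1+\dots+U_n)$ converges in law to $S^\alpha_1$.
\end{assumption}

\begin{assumption}\label{a:nu0}
$\nu_0\in\cP_1(\R)$.
\end{assumption}

These follow from Assumptions 1--5 of \cite{LLMw}; for Assumption \ref{a:nu}, see the remark after Assumption 4 there. We do not need the higher moments of $\nu_0$, the extra continuity in Assumption 6 of \cite{LLMw}, the restriction $\alpha\notin\{1,2\}$, or the condition that $\psi\equiv0$ when $\alpha>1$.

\subsection{The limit system}

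In \eqref{eq:limit}, $S^\alpha$, the $X^i_0$ and the $\bar\pi^i$ are all independent. A \emph{strong solution} is a family of c\`adl\`ag processes $\bar X^i=\Phi(X^i_0,\bar\pi^i,S^\alpha)$ satisfying \eqref{eq:limit}, with $\Phi$ measurable and non-anticipative. There is exactly one. This is \cite[Theorem 2.13]{LLMs} in the setting of \cite{LLMw}, and Proposition \ref{p:wp} in general.

Given $S^\alpha$, the $\bar X^i$ are i.i.d.\ with law $\bar\mu$. The process $\bar\mu_t(f)=\E[f(\bar X^1_t)\mid S^\alpha]$ is c\`adl\`ag and adapted to the filtration of $S^\alpha$. Hence so is
\[
J_t=\int_0^t\bar\mu_{s-}(f)^{1/\alpha}\,dS^\alpha_s .
\]
Since $b,\psi,f$ are bounded, $\E\sup_{s\le t}|\bar X^1_s-J_s|<\infty$ for all $t$. By dominated convergence given $S^\alpha$, the path $t\mapsto\bar\mu_t$ is thus almost surely c\`adl\`ag in $(\cP_1(\R),W_1)$.

\subsection{Main results}

\begin{theorem}\label{t:main}
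Suppose that Assumptions \ref{a:b}--\ref{a:nu0} hold, and let $(\bar X^i)_{i\ge1}$ be a strong solution of \eqref{eq:limit}. On an extension of its probability space there is, for each $N$, a copy $X^N$ of the solution of \eqref{eq:finite} such that, in probability,
\[
X^{N,i}\to\bar X^i\ \text{ in }D\ \text{ for every }i,\qquad \mu^N\to\bar\mu\ \text{ in }\cP(D).
\]
In particular, the empirical measure of \eqref{eq:finite} converges in distribution in $\cP(D)$ to $\cL(\bar X^1\mid S^\alpha)$.
\end{theorem}

The last assertion contains Theorem 3.1 of \cite{LLMw}. The first one immediately gives their Corollary 3.2.

\begin{corollary}
Put $X^{N,i}=0$ for $i>N$. Under the same assumptions, $(X^{N,i})_{i\ge1}$ converges in distribution to $(\bar X^i)_{i\ge1}$ for the product topology.
\end{corollary}

\subsection{Main steps of the proof of Theorem \ref{t:main}}

The coefficients in the new clock are
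\[
\beta(x,m)=\frac{b(x,m)}{m(f)},\qquad \lambda(x,m)=\frac{f(x)}{m(f)},\qquad h(x,m,z)=\psi(x,m)\ind_{\{z\le\lambda(x,m)\}}.
\]
The functions $1/m(f)$, $\beta$ and $\lambda$ are bounded and Lipschitz in the sense of Assumption \ref{a:b}.

\medskip\noindent\textbf{Step 1: The limit system in its own clock.}
Let $A_t=\int_0^t\bar\mu_s(f)\,ds$ and let $\tau$ be its inverse. Put
\[
Y^i_r=\bar X^i_{\tau_r},\qquad m_r=\bar\mu_{\tau_r},\qquad Z_r=J_{\tau_r},
\]
so that $\tau_r=\int_0^r ds/m_s(f)$. The processes $\tau$, $m$ and $Z$ are functions of $S^\alpha$. Let $\Pi^i$ be the image of $\bar\pi^i$ under the map $(t,z)\mapsto(A_t,z/\bar\mu_{t-}(f))$.

\begin{proposition}\label{p:limit}
The process $Z$ has the law of $S^\alpha$. The $\Pi^i$ are Poisson measures with Lebesgue intensity, and $S^\alpha$, the $X^i_0$ and the $\Pi^i$ are all independent. Moreover,
\begin{equation}\label{eq:Y}
Y^i_r=X^i_0+\int_0^r\beta(Y^i_s,m_s)\,ds+\int_{[0,r]\times\R_+}h(Y^i_{s-},m_{s-},z)\,\Pi^i(ds,dz)+Z_r .
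\end{equation}
\end{proposition}

\noindent\textbf{Step 2: Construction of the finite system.}
By Skorokhod's invariance principle \cite[Theorem 16.14]{K02}, Assumption \ref{a:nu} implies that the walks $r\mapsto N^{-1/\alpha}\sum_{k\le Nr}U_k$ converge in law to $S^\alpha$ in $D$. By his representation theorem \cite[Theorem 4.30]{K02}, some copies $\tilde R^N$ of these walks converge almost surely to a copy $\tilde Z$ of $S^\alpha$. Using one extra uniform variable, independent of everything else, draw $(R^N)_N$ from the conditional law of $(\tilde R^N)_N$ given $\tilde Z=Z$. Since $Z$ and $\tilde Z$ have the same law, we obtain
\begin{equation}\label{eq:R}
R^N_r=\sum_{k\le Nr}u^N_k,\qquad R^N\to Z\ \text{ in $D$ almost surely},
\end{equation}
where, for each $N$, the $u^N_k$ are i.i.d.\ copies of $U_1/N^{1/\alpha}$. The $\sigma$-field $\mathcal G=\sigma(S^\alpha,R^1,R^2,\dots)$ is independent of $(X^i_0,\Pi^i)_{i\ge1}$. The $\Pi^i$ are therefore Poisson measures in the filtration
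\[
\mathcal H_r=\mathcal G\vee\sigma\big(X^i_0,\ \Pi^i|_{[0,r]\times\R_+}\,;\ i\ge1\big).
\]

Define $Y^N=(Y^{N,i})_{i\le N}$, with empirical measure $m^N_r$ at time $r$, as follows. It starts from $(X^i_0)_{i\le N}$. Particle $i$ fires at time $r$ if $\Pi^i$ has an atom $(r,z)$ with $z\le\lambda(Y^{N,i}_{r-},m^N_{r-})$. At the $k$-th firing of the whole system, the firing particle moves by $\psi(Y^{N,i}_{r-},m^N_{r-})$ and all the others move by $u^N_k$. Between firings, particle $i$ has velocity $\beta(Y^{N,i}_r,m^N_r)$. As $\lambda$ is bounded, this defines an $\mathcal H$-adapted process for all times.

Let $P^N_r$ be the number of firings up to time $r$, and let $E^{N,i}_r$ be the sum of the $u^N_k$ over those of these firings that are due to particle $i$. With $Z^N_r=R^N_{P^N_r/N}$, we have
\begin{equation}\label{eq:YN}
Y^{N,i}_r=X^i_0+\int_0^r\beta(Y^{N,i}_s,m^N_s)\,ds+\int_{[0,r]\times\R_+}h(Y^{N,i}_{s-},m^N_{s-},z)\,\Pi^i(ds,dz)+Z^N_r-E^{N,i}_r .
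\end{equation}
To return to the original time, put
\[
\tau^N_r=\int_0^r\frac{ds}{m^N_s(f)},\qquad A^N=(\tau^N)^{-1},\qquad X^N=Y^N\circ A^N .
\]

\begin{proposition}\label{p:finite}
\emph{(i)} The process $X^N$ has the law of the solution of \eqref{eq:finite}.

\emph{(ii)} In probability, $Z^N\to Z$ in $D$, and $\varepsilon^N_r:=\frac1N\sum_{i\le N}\sup_{s\le r}|E^{N,i}_s|\to0$ for every $r$.
\end{proposition}

\noindent\textbf{Step 3: Comparison.}
We remove the common noises by setting $V^{N,i}=Y^{N,i}-Z^N$ and $V^i=Y^i-Z$, and define
\[
\Delta^N_r=\sup_{s\le r}|\tau^N_s-\tau_s|+\frac1N\sum_{i\le N}\sup_{s\le r}|V^{N,i}_s-V^i_s| .
\]

\begin{proposition}\label{p:gronwall}
For every $r$, we have $\E[1\wedge\Delta^N_r]\to0$.
\end{proposition}

\subsection{Proof of Theorem \ref{t:main}}

\begin{proof}
By Proposition \ref{p:finite}(i), $X^N$ has the required law. The construction is symmetric in the i.i.d.\ pairs $(X^i_0,\Pi^i)$, $i\le N$. Hence, for fixed $i$ and $N\ge i$,
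\[
\E\Big[1\wedge\sup_{s\le r}|V^{N,i}_s-V^i_s|\Big]
=\E\Big[\frac1N\sum_{j\le N}1\wedge\sup_{s\le r}|V^{N,j}_s-V^j_s|\Big]\le\E[1\wedge\Delta^N_r]\to0 .
\]
So $V^{N,i}\to V^i$ locally uniformly, in probability. The process $V^i$ jumps only at atoms of $\Pi^i$, while $Z$ is independent of $\Pi^i$ and has countably many jumps. Almost surely they have no common jump time. By Proposition \ref{p:finite}(ii) and (D2),
\[
Y^{N,i}=V^{N,i}+Z^N\to V^i+Z=Y^i\quad\text{in $D$, in probability.}
\]
Since $A^N$ is $\bar f$-Lipschitz,
\[
|A^N_t-A_t|=|A^N(\tau(A_t))-A^N(\tau^N(A_t))|\le\bar f\,|\tau(A_t)-\tau^N(A_t)|\le\bar f\,\Delta^N_{\bar ft}.
\]
Thus $A^N\to A$ locally uniformly, in probability, and (D3) gives $X^{N,i}=Y^{N,i}\circ A^N\to Y^i\circ A=\bar X^i$.

Finally, let $\bar\mu^N=\frac1N\sum_{i\le N}\delta_{\bar X^i}$. By symmetry again,
\[
\E\,W_d(\mu^N,\bar\mu^N)\le\E\,d(X^{N,1},\bar X^1)\to0 .
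\]
The law of large numbers for empirical measures, applied given $S^\alpha$, shows that $\bar\mu^N\to\bar\mu$ almost surely. Hence $\mu^N\to\bar\mu$ in probability.
\end{proof}

\section{Proof of Propositions \ref{p:limit} and \ref{p:finite}}\label{sec:clock}

\begin{proof}[Proof of Proposition \ref{p:limit}]
Let $(\mathcal F_t)$ be the filtration of $S^\alpha$ and fix $\xi\in\R$. By It\^o's formula and the homogeneity of $\kappa$,
\[
\exp\Big(\ii\xi J_t+\int_0^t\kappa\big(\xi\,\bar\mu_{s-}(f)^{1/\alpha}\big)\,ds\Big)=\exp\big(\ii\xi J_t+\kappa(\xi)A_t\big)
\]
is a local martingale. It is bounded on bounded time intervals, hence a martingale. Optional stopping at the bounded stopping times $\tau_s\le\tau_r$ yields
\[
\E\big[e^{\ii\xi(Z_r-Z_s)}\mid\mathcal F_{\tau_s}\big]=e^{-(r-s)\kappa(\xi)} .
\]
So $Z$ is a L\'evy process with exponent $\kappa$.

Given $S^\alpha$, the map $(t,z)\mapsto(A_t,z/\bar\mu_{t-}(f))$ is a deterministic bijection of $\R_+^2$. It preserves Lebesgue measure, because $dA_t=\bar\mu_{t-}(f)\,dt$. The conditional law of $(X^i_0,\Pi^i)_{i\ge1}$ given $S^\alpha$ is therefore the law of $(X^i_0,\bar\pi^i)_{i\ge1}$, which proves the second assertion. Equation \eqref{eq:Y} is \eqref{eq:limit} at time $\tau_r$, after this change of variables.
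\end{proof}

\begin{proof}[Proof of Proposition \ref{p:finite}]
The key identity is
\begin{equation}\label{eq:rate}
\sum_{i\le N}\lambda(Y^{N,i}_r,m^N_r)=N .
\end{equation}

(i) Suppose that the configuration is $x\in\R^N$ at time $0$ or just after a firing. Let $\phi(t)$ be the flow from $x$ of the drift in \eqref{eq:finite}, and put $a(t)=\frac1N\sum_j\int_0^tf(\phi^j(s))\,ds$. The solution of \eqref{eq:finite} follows $\phi$ until the next firing. Given the past, that firing occurs after a time in $dt$, and is due to particle $i$, with probability
\begin{equation}\label{eq:next}
f(\phi^i(t))\,e^{-Na(t)}\,dt .
\end{equation}
Its mark is independent of all this and has law $\nu$.

From the same configuration, $Y^N$ follows $\phi\circ a^{-1}$ and $\tau^N$ increases like $a^{-1}$, so $X^N$ follows $\phi$. By \eqref{eq:rate}, the next firing of $Y^N$ occurs after a time in $dr$, and is due to particle $i$, with conditional probability
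\[
\frac{f(\phi^i(t))}{a'(t)}\,e^{-Nr}\,dr,\qquad\text{where } r=a(t).
\]
This equals \eqref{eq:next}. If this firing is the $k$-th, then its time, the firing particle and the earlier trajectory are functions of $(X^j_0,\Pi^j)_{j\le N}$ and $u^N_1,\dots,u^N_{k-1}$. They are thus independent of $u^N_k$, which has the law of $U_1/N^{1/\alpha}$. By induction on $k$, the two processes have the same law up to their $k$-th firing. Firings do not accumulate, so (i) follows.

(ii) By \eqref{eq:rate}, the counting process $P^N$ has constant intensity $N$, so it is a Poisson process of rate $N$. Hence $P^N_r/N\to r$ locally uniformly, in probability. Together with \eqref{eq:R} and (D3), this gives $Z^N\to Z$.

Each firing is due to a single particle. On the event $\{P^N_r\le N(r+1)\}$, whose probability tends to $1$, we therefore have
\[
\varepsilon^N_r\le\frac1N\sum_{k\le N(r+1)}|u^N_k|\le\int_0^{r+1}\big|R^N_{s+1/N}-R^N_s\big|\,ds .
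\]
The right side tends to $0$ almost surely, by \eqref{eq:R}, (D1) and dominated convergence.
\end{proof}

\section{Proof of Proposition \ref{p:gronwall}}\label{sec:gronwall}

\begin{proof}
Subtracting \eqref{eq:Y} from \eqref{eq:YN} gives
\begin{multline}\label{eq:diff}
\Delta^N_r\le\varepsilon^N_r+\int_0^r\Big|\frac1{m^N_s(f)}-\frac1{m_s(f)}\Big|\,ds
+\frac1N\sum_{i\le N}\int_0^r\big|\beta(Y^{N,i}_s,m^N_s)-\beta(Y^i_s,m_s)\big|\,ds\\
+\frac1N\sum_{i\le N}\int_{[0,r]\times\R_+}\big|h(Y^{N,i}_{s-},m^N_{s-},z)-h(Y^i_{s-},m_{s-},z)\big|\,\Pi^i(ds,dz).
\end{multline}
The process $m$ is $\mathcal G$-measurable. The process $Y^i$ is $\mathcal H$-adapted, because $\Phi$ is non-anticipative and $\bar\pi^i$ up to time $\tau_r$ is determined by $S^\alpha$ and by $\Pi^i$ up to time $r$. The last integrand is therefore $\mathcal H$-predictable, and we may replace $\Pi^i$ by $ds\,dz$ under the expectation. Moreover,
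\begin{equation}\label{eq:h}
\int_0^\infty|h(x,m,z)-h(x',m',z)|\,dz\le\|\lambda\|_\infty|\psi(x,m)-\psi(x',m')|+\|\psi\|_\infty|\lambda(x,m)-\lambda(x',m')| .
\end{equation}
Put $\rho^{N,i}_s=|Y^{N,i}_s-Y^i_s|+W_1(m^N_s,m_s)$. As $1/m(f)$, $\beta$, $\psi$ and $\lambda$ are bounded and Lipschitz, \eqref{eq:diff} and \eqref{eq:h} yield
\begin{equation}\label{eq:pre}
\E[1\wedge\Delta^N_r]\le\E[1\wedge\varepsilon^N_r]+C\int_0^r\E\Big[\frac1N\sum_{i\le N}1\wedge\rho^{N,i}_s\Big]\,ds .
\end{equation}

Let $\bar m^N_s=\frac1N\sum_{i\le N}\delta_{Y^i_s}$ and $\eta^N_s=|Z^N_s-Z_s|+W_1(\bar m^N_s,m_s)$. Matching particles with the same index, we get
\[
W_1(m^N_s,\bar m^N_s)\le\frac1N\sum_{i\le N}|Y^{N,i}_s-Y^i_s|\le\Delta^N_s+|Z^N_s-Z_s| .
\]
Hence $\frac1N\sum_i\rho^{N,i}_s\le2\Delta^N_s+2\eta^N_s$, and the average in \eqref{eq:pre} is at most $2(1\wedge\Delta^N_s)+2(1\wedge\eta^N_s)$. Since $\varepsilon^N$ is nondecreasing, Gr\"onwall's lemma gives
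\begin{equation}\label{eq:final}
\E[1\wedge\Delta^N_r]\le e^{2Cr}\Big(\E[1\wedge\varepsilon^N_r]+2C\int_0^r\E[1\wedge\eta^N_s]\,ds\Big).
\end{equation}

Fix $s$. The L\'evy process $Z$ is almost surely continuous at $s$, so $Z^N_s\to Z_s$ in probability by Proposition \ref{p:finite}(ii) and (D1). Given $S^\alpha$, the $Y^i_s$ are i.i.d.\ with law $m_s\in\cP_1(\R)$, so $W_1(\bar m^N_s,m_s)\to0$ almost surely by the law of large numbers. Thus $\eta^N_s\to0$ in probability. The same holds for $\varepsilon^N_r$ by Proposition \ref{p:finite}(ii). The right side of \eqref{eq:final} therefore tends to $0$ by dominated convergence.
\end{proof}

\section{Appendix}

The proof of Theorem \ref{t:main} is now complete. It remains to see that the limit system has a solution in the cases left out of \cite{LLMs}. The argument below covers all cases at once.

\begin{proposition}\label{p:wp}
Under Assumptions \ref{a:b}, \ref{a:f} and \ref{a:nu0}, the system \eqref{eq:limit} has a unique strong solution.
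\end{proposition}

\begin{proof}
Fix $w\in D$. Let $V$ be a c\`adl\`ag process adapted to $(X^1_0,\bar\pi^1)$, with $\E\sup_{s\le t}|V_s|<\infty$ for all $t$. Put $q_s=\cL(V_s+w_s)$ and
\[
\Gamma(V,w)_t=X^1_0+\int_0^tb(V_s+w_s,q_s)\,ds+\int_{[0,t]\times\R_+}\psi(V_{s-}+w_{s-},q_{s-})\ind_{\{z\le f(V_{s-}+w_{s-})\}}\,\bar\pi^1(ds,dz).
\]
Inequality \eqref{eq:h}, with $f$ in place of $\lambda$, gives
\[
\E\sup_{s\le t}|\Gamma(V,w)_s-\Gamma(V',w')_s|\le C\int_0^t\big(\E|V_s-V'_s|+|w_s-w'_s|\big)\,ds .
\]
The Picard iterates started from $X^1_0$ therefore converge, almost surely and locally uniformly, to the unique fixed point $V^w$ of $\Gamma(\cdot,w)$. Like the iterates, $V^w$ is a measurable non-anticipative function of $(X^1_0,\bar\pi^1,w)$. By Gr\"onwall's lemma and Assumption \ref{a:f}, the c\`adl\`ag path $F(w)_t=\big(\E f(V^w_t+w_t)\big)^{1/\alpha}$ satisfies
\[
|F(w)_t-F(w')_t|\le K_t\sup_{s\le t}|w_s-w'_s|
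\]
for a finite increasing function $K$. For a measurable functional with this property and any semimartingale driver, the equation
\begin{equation}\label{eq:J}
J_t=\int_0^tF(J)_{s-}\,dS^\alpha_s
\end{equation}
has a unique adapted c\`adl\`ag solution \cite[Chapter V, Theorem 7]{Pr}. We apply this in the filtration of $S^\alpha$.

Put $\bar X^1=V^J+J$, and define $\bar X^i$ by the same formula from $(X^i_0,\bar\pi^i)$. Given $S^\alpha$, the path $J$ is fixed and the law of $(X^i_0,\bar\pi^i)$ is unchanged. Hence $\bar\mu_t(f)^{1/\alpha}=F(J)_t$, and \eqref{eq:limit} holds.

Conversely, take any strong solution, with stochastic integral $J$. Given $S^\alpha$, the process $\bar X^1-J$ is a fixed point of $\Gamma(\cdot,J)$, so it equals $V^J$. Then $J$ solves \eqref{eq:J}, and uniqueness follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADF} L. Andreis, P. Dai Pra and M. Fischer. McKean--Vlasov limit for interacting systems with simultaneous jumps. \emph{Stoch. Anal. Appl.} 36 (2018).

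\bibitem{Au} A. Autran. Conditional fluctuations of mean-field systems with stable common noise. arXiv:2610.01391 (2026).

\bibitem{BL} V. Bally and E. L\"ocherbach. Emergence of common noise: quantitative conditional propagation of chaos. arXiv:2606.23433 (2026).

\bibitem{CDFM} M. Coghi, J.-D. Deuschel, P. Friz and M. Maurelli. Pathwise McKean--Vlasov theory with additive noise. \emph{Ann. Appl. Probab.} 30 (2020).

\bibitem{DGLP} A. De Masi, A. Galves, E. L\"ocherbach and E. Presutti. Hydrodynamic limit for interacting neurons. \emph{J. Stat. Phys.} 158 (2015).

\bibitem{ELL} X. Erny, E. L\"ocherbach and D. Loukianova. Conditional propagation of chaos for mean field systems of interacting neurons. \emph{Electron. J. Probab.} 26 (2021).

\bibitem{EK} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{FL} N. Fournier and E. L\"ocherbach. On a toy model of interacting neurons. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016).

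\bibitem{Gr} C. Graham. McKean--Vlasov It\^o--Skorohod equations, and nonlinear diffusions with discrete jump sets. \emph{Stochastic Process. Appl.} 40 (1992).

\bibitem{K92} O. Kallenberg. Some time change representations of stable integrals, via predictable transformations of local martingales. \emph{Stochastic Process. Appl.} 40 (1992).

\bibitem{K02} O. Kallenberg. \emph{Foundations of Modern Probability}, 2nd ed. Springer, 2002.

\bibitem{LL} E. L\"ocherbach and D. Loukianova. Mean field limits of interacting particle systems with positive stable jumps. arXiv:2306.12275 (2023).

\bibitem{LLMs} E. L\"ocherbach, D. Loukianova and E. Marini. Strong propagation of chaos for systems of interacting particles with nearly stable jumps. arXiv:2405.20831 (2024).

\bibitem{LLMw} E. L\"ocherbach, D. Loukianova and E. Marini. Weak conditional propagation of chaos for systems of interacting particles with nearly stable jumps. arXiv:2511.09220 (2025).

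\bibitem{Pr} P. Protter. \emph{Stochastic Integration and Differential Equations}, 2nd ed. Springer, 2004.

\bibitem{RW} J. Rosi\'nski and W. A. Woyczy\'nski. On It\^o stochastic integration with respect to $p$-stable motion: inner clock, integrability of sample paths, double and multiple integrals. \emph{Ann. Probab.} 14 (1986).

\bibitem{Sz} A.-S. Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464. Springer, 1991.

\bibitem{Ta} H. Tanaka. Limit theorems for certain diffusion processes with interaction. In \emph{Stochastic Analysis (Katata/Kyoto, 1982)}. North-Holland, 1984.

\bibitem{Wh} W. Whitt. Some useful functions for functional limit theorems. \emph{Math. Oper. Res.} 5 (1980).

\end{thebibliography}

\end{document}
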